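\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{THE MULTI-ARMED BANDIT PROBLEM: A SHORT PROOF THAT SUBSAMPLE-MEAN COMPARISON IS EFFICIENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan (2020) showed that subsample-mean comparison attains the Lai--Robbins regret bound in every one-parameter exponential family,
without knowledge of the family.
His argument has since served as the template for analyzing other subsampling procedures.
We give a much shorter proof.
It rests on a symmetry argument for block means,
and on an inspection of the round just before an inferior arm first leads with more than $m$ observations.
The proof also weakens the hypotheses:
the threshold for forced exploration may tend to infinity arbitrarily slowly.
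\end{abstract}

\section{Introduction}

Lai and Robbins (1985) determined the smallest rate at which the regret of a uniformly good allocation procedure can grow,
and constructed procedures attaining this rate when the parametric family of the rewards is known.
Baransi, Maillard and Mannor (2014) proposed dispensing with the family,
by comparing two arms on subsamples of equal size.
Chan (2020), in a paper first circulated in 2017, introduced subsample-mean comparison (SSMC).
His main theorem is that this one procedure is efficient in all one-parameter exponential families.

Baudry, Kaufmann and Maillard (2020) and Baudry, Russac and Capp\'e (2021) obtained efficiency for related procedures that use a random block,
or the latest block, of the leading arm.
Their analyses build on Chan's decomposition of the regret,
as does that of Dirichlet sampling by Baudry, Saux and Maillard (2021).
Huang, Li, Ye, Li and Zhang (2020) adapted SSMC to hyperparameter optimization.
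Ramdas (2026) characterized the models that admit an efficient procedure,
using a different allocation rule based on e-processes.

In this paper we prove Chan's main theorem from first principles, by way of two short lemmas.
The procedure is unchanged, there may be several optimal arms, and the rewards may be discrete or continuous.
Chan's further results, on $t$-statistic comparisons and on Markovian rewards, are not considered here.

Section 2 recalls SSMC and the existing proofs.
Section 3 states the efficiency theorem,
and Section 4 records what remains true without forced exploration.
Section 5 discusses the simplifications and their antecedents.
The proofs are in Section 6.

\section{Subsample comparisons}

There are $K\geq 2$ independent arms.
Arm $k$ produces i.i.d.\ rewards $Y_{k1},Y_{k2},\ldots$ with density $f_k$ and finite mean $\mu_k$.
Put $\mu_*=\max_k\mu_k$ and $\Xi=\{\ell:\mu_\ell=\mu_*\}$.
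Arms in $\Xi$ are called optimal, and the others inferior.
If $N_k$ of the first $N$ observations come from arm $k$,
the regret is $R_N=\sum_k(\mu_*-\mu_k)EN_k$.
When the optimal arms share a density $f_*$,
a procedure is called {\it efficient} if
\begin{equation}\label{eff}
\limsup_{N\to\infty}\frac{R_N}{\log N}\leq\sum_{k\notin\Xi}\frac{\mu_*-\mu_k}{D(f_k|f_*)},
\qquad D(f_k|f_*)=E\log\frac{f_k(Y_{k1})}{f_*(Y_{k1})}.
\end{equation}
The sum in (\ref{eff}) is the lower bound of Lai and Robbins (1985).

\subsection{The procedure}

Write $\bar Y_{kv}$ for the mean of the first $v$ rewards of arm $k$.
For $1\leq v\leq m$ let
$$M_k(v,m)=\min_{0\leq t\leq m-v}\frac{Y_{k,t+1}+\cdots+Y_{k,t+v}}{v},$$
the smallest mean of a block of $v$ consecutive rewards among its first $m$.

SSMC runs in rounds.
At the start of round $r$, arm $k$ has $n_k=n_k^r$ observations, and the total is $n=n^r=\sum_k n_k^r$.
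A non-negative, non-decreasing sequence $(c_n)_{n\geq1}$ is fixed in advance.

\medskip\noindent
\underline{SSMC (Chan, 2020)}
\begin{enumerate}
\item In round 1 every arm is sampled once.
\item In round $r\geq2$:
\begin{enumerate}
\item Among the arms with the most observations, one with the largest sample mean is made the {\it leader} $\zeta=\zeta^r$.
\item An arm $k\neq\zeta$ {\it wins} if and only if $n_k<n_\zeta$ and
\begin{equation}\label{win}
n_k<c_n\quad\mbox{or}\quad\bar Y_{kn_k}\geq M_\zeta(n_k,n_\zeta).
\end{equation}
\item Each winning arm is sampled once. If there is none, the leader is sampled once.
\end{enumerate}
\end{enumerate}

Ties remaining in step 2(a) go to the previous leader if possible, and are otherwise broken at random;
this plays no part below.
The last round is cut short if necessary to give exactly $N$ observations.
Since each round samples at least one arm, and no arm twice,
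\begin{equation}\label{count}
n_k^r<r,\qquad n^r\leq Kr,\qquad N_k\leq n_k^N\qquad(r,N\geq2).
\end{equation}

\subsection{Review of existing proofs}

Chan's proof has six lemmas.
The main task is to show that the leader of round $r$ is inferior with probability $o(r^{-1})$.
Either an optimal arm lost the lead between rounds $r/4$ and $r$, or no optimal arm led in that period.
The second case is handled by tracking the gap between sample sizes, counting lost challenges and applying Markov's inequality.
The probability of a lost challenge is then bounded separately for sample sizes above and below $(\log r)^2$,
in the lower range by means of a quantile of level $(\log r)^4/r$.
This leaves a factor $(\log r)^6$, which is absorbed by assuming $c_n/\log\log n\to\infty$.
Wins against an optimal leader are controlled by large deviations bounds at two different multiples of $\log r$.

Baudry, Kaufmann and Maillard (2020) and Baudry, Russac and Capp\'e (2021) use essentially this decomposition
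to reduce their problems to bounding the probability that the optimal arm has at most $(\log r)^2$ observations in round $r$.
That probability then needs a separate argument.

\section{Efficiency}

Suppose that $f_k=f(\cdot\,;\theta_k)$, where
\begin{equation}\label{expo}
f(x;\theta)=e^{\theta x-\psi(\theta)}f(x;0),\qquad\theta\in\Theta=\{\theta:\psi(\theta)<\infty\},
\end{equation}
are densities with respect to a measure $\nu$, and $\psi$ is the normalizing function.
We may assume that some arm is inferior.
The family is then non-degenerate and its mean is strictly increasing in $\theta$,
so the optimal arms are those with parameter $\theta_*=\max_k\theta_k$, and $f_*=f(\cdot\,;\theta_*)$.

\begin{thm}\label{thm1}
Assume {\rm(\ref{expo})}, and let $c_n\to\infty$ with $c_n=o(\log n)$.
Then under SSMC,
$$\limsup_{r\to\infty}\frac{En_k^r}{\log r}\leq\frac1{D(f_k|f_*)}\quad\mbox{for all }k\notin\Xi,$$
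and {\rm(\ref{eff})} holds.
\end{thm}

Theorem 1 of Chan (2020) is this statement under the additional assumption $c_n/\log\log n\to\infty$.

The proof works with the Hellinger integrals
$$\phi_k(\alpha)=\int f_*^\alpha f_k^{1-\alpha}\,d\nu=E\Big[\Big(\frac{f_*(Y_{k1})}{f_k(Y_{k1})}\Big)^\alpha\Big],
\qquad k\notin\Xi,\quad0<\alpha<1.$$
By the strict form of Jensen's inequality, $0<\phi_k(\alpha)<1$. In particular
$$\rho:=\max_{k\notin\Xi}\phi_k(\tfrac12)^2<1.$$
For $x>0$, the ratio $(1-x^\alpha)/\alpha$ increases from $1-x$ to $-\log x$ as $\alpha$ decreases from 1 to 0.
Hence by monotone convergence,
\begin{equation}\label{KL}
\lim_{\alpha\downarrow0}\frac{1-\phi_k(\alpha)}{\alpha}=D(f_k|f_*).
\end{equation}

\section{Logarithmic regret}

The same proof shows that the regret stays logarithmic when forced exploration is removed.

\begin{thm}\label{thm2}
Assume {\rm(\ref{expo})} and $c_n=o(\log n)$, the choice $c_n\equiv0$ being allowed.
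Then under SSMC,
$$\limsup_{r\to\infty}\frac{En_k^r}{\log r}\leq\frac1{D(f_k|f_*)}+\frac{K^2\rho}{(1-\rho)^2}\quad\mbox{for all }k\notin\Xi.$$
\end{thm}

Efficiency can however be lost, so the condition $c_n\to\infty$ cannot simply be deleted from Theorem \ref{thm1}.
The following example is verified in Appendix A.

\medskip
{\sc Example 1.}
Let $K=2$ and $c_n\equiv0$, and let the rewards be exponentially distributed with means $\mu_1>\mu_2$.
Then
$$\liminf_{N\to\infty}\frac{EN_2}{\log N}\geq\frac1{D(f_2|f_1)}+\frac{\mu_2}{\mu_1}.$$

This agrees with the finding of Baudry, Kaufmann and Maillard (2020)
that exponential distributions violate their sufficient condition for random-block subsampling to work without forced exploration.

\section{Discussion}

Two changes account for the brevity of the proof.
The first is to index the bad events by sample size instead of by round.
An inferior arm can first lead with more than $m$ observations in only two ways:
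it defeats the optimal arms while holding exactly $m$, or it draws level with an optimal leader and takes over.
So only one round has to be examined, and lost challenges need not be counted.
The resulting bound can be inserted directly into $En_k^r=\sum_mP(n_k^r>m)$.

The second is to bound the probability of such a defeat by symmetry.
After a change of measure, the optimal arm's sample is exchangeable with $q$ disjoint blocks of the leader,
and this yields the bound $\rho^v/(q+1)$ for every block length $v$.
No quantile is chosen, the range of $v$ is not split, and no logarithmic factor appears.
Up to the treatment of ties, the probability being bounded is the balance function of Baransi, Maillard and Mannor (2014).

Several ingredients are borrowed.
Disjoint blocks, the monotone likelihood ratio and the union bound over the blocks of an optimal leader are all used by Chan (2020).
So is the fact that the lead changes hands only at equal sample sizes,
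which we apply in the form found in Baudry, Saux and Maillard (2021).
Inequality (\ref{tie}) below is a classical bound of the type due to Bhattacharyya (1943) and Chernoff (1952).
Raising a union bound to a power $\alpha<1$, as in (\ref{gal}), is a device of Gallager (1965).

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We regard the infinite reward sequences as generated in advance.
Lemma \ref{lem1} concerns these sequences alone, at fixed sample sizes.
Lemma \ref{lem2} applies it to the leader.

\begin{lem}\label{lem1}
Let $k\notin\Xi$, $\ell\in\Xi$, $1\leq v\leq m$ and $0<\alpha<1$. Then
\begin{align}
P(\bar Y_{\ell v}\leq\bar Y_{kv})&\leq\rho^v,\label{tie}\\
P(\bar Y_{\ell v}<M_k(v,m))&\leq v\rho^v/m,\label{rank}\\
P(\bar Y_{kv}\geq M_\ell(v,m))&\leq m^\alpha\phi_k(\alpha)^v.\label{gal}
\end{align}
\end{lem}

{\sc Proof.}
By (\ref{expo}), the likelihood ratio of $f_*$ to $f_k$ for $v$ observations with mean $x$ is
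$$L(x)=\exp\{v[(\theta_*-\theta_k)x-\psi(\theta_*)+\psi(\theta_k)]\},$$
an increasing function of $x$.
Let $Z_0,Z_1,\ldots$ be independent copies of $\bar Y_{kv}$.
The law of $\bar Y_{\ell v}$ has density $L$ with respect to that of $Z_0$,
and $E[L(Z_0)^\alpha]=\phi_k(\alpha)^v$.
Thus $W=\sqrt{L(Z_0)L(Z_1)}$ satisfies $EW\leq\rho^v$, and (\ref{tie}) follows from
$$P(\bar Y_{\ell v}\leq\bar Y_{kv})=E[L(Z_0);\,Z_0\leq Z_1]\leq EW.$$

The first $m$ rewards of arm $k$ contain $q=\lfloor m/v\rfloor\geq1$ disjoint blocks of length $v$.
For $0\leq i\leq q$, let $F_i$ be the event that $Z_i$ is the unique minimum of $Z_0,\ldots,Z_q$.
These events are disjoint, and $L(Z_i)\leq W$ on $F_i$.
By symmetry,
$$P(\bar Y_{\ell v}<M_k(v,m))\leq E[L(Z_0);F_0]=\frac1{q+1}\sum_{i=0}^qE[L(Z_i);F_i]\leq\frac{EW}{q+1}.$$
Since $q+1>m/v$, this gives (\ref{rank}).

Finally $P(\bar Y_{\ell v}\leq x)=E[L(Z_0);\,Z_0\leq x]\leq L(x)$ for every $x$.
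A union bound over at most $m$ blocks gives
$$P(M_\ell(v,m)\leq x)\leq\min\{1,mL(x)\}\leq m^\alpha L(x)^\alpha.$$
As the arms are independent, integrating over the law of $\bar Y_{kv}$ gives (\ref{gal}).
\hfill$\square$

\begin{lem}\label{lem2}
For $m\geq1$, let $A_m$ be the event that some round begins with an inferior leader having more than $m$ observations.
Then
$$P(A_m)\leq\frac{K^2}m\sum_{v\geq\min(c_m,m)}v\rho^v.$$
\end{lem}

{\sc Proof.}
We show that on $A_m$ there are $j\notin\Xi$, $\ell\in\Xi$ and $v\geq1$ such that either
\begin{align}
v\geq m&\quad\mbox{and}\quad\bar Y_{\ell v}\leq\bar Y_{jv},\quad\mbox{or}\label{one}\\
c_m\leq v<m&\quad\mbox{and}\quad\bar Y_{\ell v}<M_j(v,m).\label{two}
\end{align}
For fixed $j,\ell,v$, the relevant event has probability at most $v\rho^v/m$, by (\ref{tie}) or (\ref{rank}).
The lemma then follows by summing.

Let $s+1$ be the first round that begins with an inferior leader $j$ having more than $m$ observations.
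Then $s\geq2$, as every arm begins round 2 with one observation.

Case 1: the leader $\zeta^s$ is not sampled in round $s$.
Only arms with fewer observations are sampled, so the largest sample size stays the same, say $v>m$.
By the choice of $s$, the arm $\ell=\zeta^s$ is optimal.
Both $j$ and $\ell$ begin round $s+1$ with $v$ observations and $j$ is made leader, so (\ref{one}) holds by step 2(a).

Case 2: the leader $\zeta^s$ is sampled in round $s$.
It then keeps the lead, so $\zeta^s=j$, and $n_j^s=m$ by the choice of $s$.
Take any $\ell\in\Xi$ and let $v=n_\ell^s\leq m$.
If $v=m$, then (\ref{one}) holds by step 2(a).
If $v<m$, then (\ref{win}) fails for $\ell$ because no arm wins in round $s$.
Since $c_{n^s}\geq c_m$, we have (\ref{two}).
\hfill$\square$

\subsection{Proof of Theorem \ref{thm1}}

Fix $k\notin\Xi$ and $0<\alpha<1$. For $r\geq2$ put
$$a=1-\phi_k(\alpha),\qquad b_r=\Big\lceil\max\Big(c_{Kr},\frac\alpha a\log r\Big)\Big\rceil.$$

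Let $b_r\leq m<r$, and suppose that $n_k^r>m$ but $A_m$ does not occur.
Consider the round $s<r$ in which arm $k$ receives its $(m+1)$th observation.
Arm $k$ is not the leader of this round, or it would lead the next with $m+1$ observations.
It therefore wins against a leader $\ell$ with $m<n_\ell^s\leq r$, and $\ell$ is optimal because $A_m$ does not occur.
As $m\geq c_{Kr}\geq c_{n^s}$, it follows from (\ref{win}) that $\bar Y_{km}\geq M_\ell(m,n_\ell^s)\geq M_\ell(m,r)$.
Hence by (\ref{gal}),
$$P(n_k^r>m)\leq P(A_m)+Kr^\alpha(1-a)^m,\qquad b_r\leq m<r.$$
Since $r^\alpha(1-a)^{b_r}\leq r^\alpha e^{-ab_r}\leq1$, summing over $m$ gives
\begin{equation}\label{main}
En_k^r=\sum_{m=0}^{r-1}P(n_k^r>m)\leq b_r+\frac Ka+\sum_{m=1}^{r-1}P(A_m).
\end{equation}

As $c_m\to\infty$, Lemma \ref{lem2} gives $P(A_m)=o(m^{-1})$, so the last sum is $o(\log r)$.
As $c_{Kr}=o(\log r)$, we have $b_r/\log r\to\alpha/a$. Therefore
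$$\limsup_{r\to\infty}\frac{En_k^r}{\log r}\leq\frac\alpha{1-\phi_k(\alpha)}.$$
By (\ref{KL}), the right-hand side tends to $1/D(f_k|f_*)$ as $\alpha\downarrow0$.
Finally (\ref{eff}) follows from $N_k\leq n_k^N$.
\hfill$\square$

\subsection{Proof of Theorem \ref{thm2}}

The condition $c_n\to\infty$ was not used in obtaining (\ref{main}).
By Lemma \ref{lem2},
$$mP(A_m)\leq K^2\sum_{v\geq1}v\rho^v=\frac{K^2\rho}{(1-\rho)^2}.$$
Substitute this in (\ref{main}), divide by $\log r$, and let $r\to\infty$ and then $\alpha\downarrow0$.
\hfill$\square$

\appendix
\section{Verification of Example 1}

This appendix is not needed for the theorems.
We use Theorem 2 of Lai and Robbins (1985), which for two exponentially distributed arms says the following.
If a procedure has $R_N=o(N^\delta)$ for all $\delta>0$ and all pairs of means,
then for $\mu_1>\mu_2$ and $0<\epsilon<1$,
$$P(N_2\geq d_N)\to1,\qquad\mbox{where }d_N=\Big\lceil\frac{(1-\epsilon)\log N}{D(f_2|f_1)}\Big\rceil.$$
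SSMC with $c_n\equiv0$ satisfies the hypothesis, by our Theorem \ref{thm2} and (\ref{count}).

If $Y_{11}<\min(Y_{21},\ldots,Y_{2m})$, then arm 2 leads and is sampled in rounds $2,\ldots,m+1$,
so $N_2>m$ provided $m\leq N-2$.
This event has probability $\mu_2/(\mu_2+m\mu_1)$. Hence
$$EN_2\geq d_NP(N_2\geq d_N)+\sum_{m=d_N}^{N-2}\frac{\mu_2}{\mu_2+m\mu_1}
=\Big[\frac{1-\epsilon}{D(f_2|f_1)}+\frac{\mu_2}{\mu_1}+o(1)\Big]\log N,$$
and it remains to let $\epsilon\downarrow0$.

\begin{thebibliography}{99}

\bibitem{BMM14}
\textsc{Baransi, A., Maillard, O.-A.} and \textsc{Mannor, S.} (2014).
Sub-sampling for multi-armed bandits.
\textit{Proceedings of the European Conference on Machine Learning}.

\bibitem{BKM20}
\textsc{Baudry, D., Kaufmann, E.} and \textsc{Maillard, O.-A.} (2020).
Sub-sampling for efficient non-parametric bandit exploration.
\textit{NeurIPS} \textbf{33}. arXiv:2010.14323.

\bibitem{BRC21}
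\textsc{Baudry, D., Russac, Y.} and \textsc{Capp\'e, O.} (2021).
On limited-memory subsampling strategies for bandits.
\textit{Proceedings of the 38th International Conference on Machine Learning}, PMLR \textbf{139}. arXiv:2106.10935.

\bibitem{BSM21}
\textsc{Baudry, D., Saux, P.} and \textsc{Maillard, O.-A.} (2021).
From optimality to robustness: Dirichlet sampling strategies in stochastic bandits.
\textit{NeurIPS} \textbf{34}. arXiv:2111.09724.

\bibitem{Bha43}
\textsc{Bhattacharyya, A.} (1943).
On a measure of divergence between two statistical populations defined by their probability distributions.
\textit{Bull. Calcutta Math. Soc.} \textbf{35} 99--109.

\bibitem{Cha20}
\textsc{Chan, H.P.} (2020).
The multi-armed bandit problem: An efficient nonparametric solution.
\textit{Ann. Statist.} \textbf{48} 346--373. arXiv:1703.08285.

\bibitem{Che52}
\textsc{Chernoff, H.} (1952).
A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.
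\textit{Ann. Math. Statist.} \textbf{23} 493--507.

\bibitem{Gal65}
\textsc{Gallager, R.G.} (1965).
A simple derivation of the coding theorem and some applications.
\textit{IEEE Trans. Inform. Theory} \textbf{11} 3--18.

\bibitem{HLYLZ20}
\textsc{Huang, Y., Li, Y., Ye, H., Li, Z.} and \textsc{Zhang, Z.} (2020).
An asymptotically optimal multi-armed bandit algorithm and hyperparameter optimization.
arXiv:2007.05670.

\bibitem{LR85}
\textsc{Lai, T.L.} and \textsc{Robbins, H.} (1985).
Asymptotically efficient adaptive allocation rules.
\textit{Adv. Appl. Math.} \textbf{6} 4--22.

\bibitem{Ram26}
\textsc{Ramdas, A.} (2026).
Asymptotically optimal regret in stochastic bandits via log-optimal asymptotic e-values.
arXiv:2612.15875.

\end{thebibliography}
\end{document}
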